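\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\I}{\mathbf{I}}
\newcommand{\II}{\mathbf{II}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ww}{\omega^\omega}
\newcommand{\ad}{\mathsf{AD}}
\newcommand{\zf}{\mathsf{ZF}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\conc}{{}^\smallfrown}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}

\title{A Short Proof of Unfolding for the Hausdorff Dimension Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crone, Fishman and Jackson proved that if the second player wins the unfolded
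$\delta$-Hausdorff dimension game, then that player wins the ordinary $s$-game for every
$s>\delta$. We derive this theorem from a single averaging inequality. The resulting strategy
minimizes an explicit weight at each move and does not depend on $s$. An example shows that the
theorem can fail for $s=\delta$, and also for games with a constant contraction ratio. We include
short proofs of the applications to compact subsets, continuous uniformization, and wellordered
unions under $\ad$.
\end{abstract}

\maketitle

\section{Introduction}

Each of the standard ways of calling a set of reals small, by category, by measure or by
dimension, can be expressed through an infinite game. For category this is the Banach--Mazur
game (see \cite{Kechris}). Much of its usefulness comes from \emph{unfolding}. When the target set
is the domain of a relation $R$, the player aiming for it can be asked to produce, along with the
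point $x$, a witness $y$ with $(x,y)\in R$. An unfolding theorem says that an opponent who can
prevent this can also win when no witness is required. Games for analytic sets are thereby
reduced to games for closed sets, and strategies yield continuous uniformizations. For measure,
the corresponding game is due to Martin \cite{Martin}, and a version of it is unfolded in
\cite{CFJSS}.

Das, Fishman, Simmons and Urba\'nski \cite{DFSU} found a game which computes Hausdorff dimension.
Player $\I$ offers finite sets of points at smaller and smaller scales, player $\II$ selects one
point from each, and the offers must be large on average. Crone, Fishman and Jackson \cite{CFJ} let
the ratio $\beta_n$ between consecutive scales tend to $0$, and proved an unfolding theorem for the
resulting game (Theorem~4 of \cite{CFJ}; we use the numbering of the arXiv version). With this game
they obtained continuous uniformizations and showed that under $\ad$ wellordered unions preserve
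upper bounds on dimension. They also showed that under $\ad$ the dimension of any set is approximated
by that of its compact subsets, which for analytic sets goes back to Besicovitch \cite{Bes} and
Davies \cite{Davies}. Peng, Wu and Yu \cite{PWY} later derived this last statement from strong Turing
determinacy by recursion-theoretic methods, without using the dimension game.

The only earlier proof of the unfolding theorem that we know is the one in \cite{CFJ}. There, player
$\II$ keeps a growing list of simulated runs of the unfolded game, one for each partial witness
admitted so far. Each simulation linearly orders the current offer. One lemma finds a point which
ranks high in all of these orders, and a second extends all the simulations by large subsets of
the offer. A list of length $N$ costs a factor $N$ in every round. The partial witnesses are
therefore enumerated and admitted one at a time, each splitting off from its parent once
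$\beta_n^{s-\delta}$ is small enough to pay for it.

Our proof (Theorem~\ref{thm:unfold}) also simulates runs on subsets of the offers, but it does not
ask that these subsets be large in any particular round. The winning condition involves only the
\emph{product} of their sizes, and one sum controls these products for all $2^n$ simulations present
after $n$ rounds. Player $\II$ just picks the point which makes that sum least. The comparison of
orders, the simultaneous extension lemma, the enumeration of witnesses and the schedule for admitting
them all disappear. Apart from the definitions, the proof uses only the observation recorded as
Lemma~\ref{lem:delete}.

That observation is not new. It occurs in the proofs of Theorem~3 and Lemma~2 of \cite{CFJ}, and the
first of these, which adapts the characterization of dimension in \cite{DFSU}, already weights offers by
negative powers of their sizes. Playing so as to minimize a sum of weights is the method of Erd\H{o}s and
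Selfridge \cite{ES}, and the coding of witnesses by bits is standard. What we add is the weight
\eqref{eq:weight} and its use for unfolding. So that the applications in Section~\ref{sec:app} are
self-contained, Section~\ref{sec:game} also proves the two theorems of \cite{CFJ} relating the game to
dimension. We follow the constructions given there, with direct estimates in place of the
Rogers--Taylor--Tricot theorem. Section~\ref{sec:unfold} does not use these two theorems.

We write $\cH^s$ for $s$-dimensional Hausdorff outer measure on $\R^d$, $\HD$ for Hausdorff dimension,
and $B(x,r)$ for the closed ball. For $R\subseteq\R^d\times\ww$, $\dom(R)$ is the projection of $R$ to $\R^d$.
The unfolding theorem is proved in $\zf$. Elsewhere we also use countable choice for sets of reals,
which follows from $\ad$.

\section{The Hausdorff dimension game}\label{sec:game}

Fix $d\geq1$, $\rho_0>0$ and a nonincreasing sequence $\beta_n\in(0,\frac12)$ tending to $0$, and put
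$\rho_{n+1}=\beta_n\rho_n$. As in \cite{CFJ}, assume that for every $\eta>0$
\begin{equation}\label{eq:slow}
\beta_n\geq\prod_{i<n}\beta_i^\eta\quad\text{for all large }n.
\end{equation}

\begin{definition}[\cite{CFJ}]
Let $A\subseteq\R^d$ and $0<\delta\leq d$. In round $n=0,1,\dots$ of the game $G^\delta(A)$, player $\I$
offers a nonempty finite $3\rho_n$-separated set $F_n\subseteq\Q^d$, and player $\II$ answers with a point
$x_n\in F_n$. The offers must satisfy $F_{n+1}\subseteq B(x_n,(1-\beta_n)\rho_n)$. The \emph{outcome} of the run is
$x=\lim_n x_n$. Call the run \emph{$\delta$-wide} if
\[
\inf_n\ \prod_{i<n}|F_i|\,\beta_i^\delta>0.
\]
Player $\I$ wins if the run is $\delta$-wide and $x\in A$, and otherwise $\II$ wins.
\end{definition}

In \cite{CFJ} wideness is stated in the equivalent form that the reciprocals of these products have finite
$\limsup$. The balls $B(x_n,\rho_n)$ are nested, so $|x-x_n|\leq\rho_n$. Whether an offer is legal depends only
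on the round and on the last answer, and a nonempty subset of a legal offer is legal. Thus, at a given
position, a strategy for $\II$ acts as a choice function on the nonempty subsets of any legal offer.

\begin{lemma}\label{lem:delete}
Let $f$ choose an element from each nonempty subset of a finite set $F$. Then there are sets
$F^x\subseteq F$, for $x\in F$, such that $f(F^x)=x$ and the sizes $|F^x|$ are $1,\dots,|F|$ in some order.
\end{lemma}

\begin{proof}
Start with $F$ and keep deleting the element that $f$ chooses from the remaining set. Let $F^x$ be the set
from which $x$ is deleted.
\end{proof}

We always use the particular sets constructed in this proof. A reader interested only in unfolding can now go to
Section~\ref{sec:unfold}.

\begin{theorem}\label{thm:one}
Let $\sigma$ be a winning strategy for $\I$ in $G^\delta(A)$, and let $K\subseteq A$ be the set of outcomes
of runs following $\sigma$. Then $K$ is compact, and the map from these runs to their outcomes is a homeomorphism.
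Some Borel probability measure on $K$ vanishes on all $\cH^\delta$-null sets. In particular $\HD(K)\geq\delta$.
\end{theorem}

\begin{proof}
The runs following $\sigma$ are the branches of a finitely splitting tree, and the outcome depends continuously
on the run. Two runs which first differ in round $n$ have outcomes at least $3\rho_n-2\rho_n=\rho_n$ apart. This
proves the first assertion.

Let $\mu$ be the distribution of the outcome when $\II$ answers uniformly at random. Let $K_m$ be the closed set
of outcomes of those runs which satisfy $\prod_{i<n}|F_i|^{-1}\leq m\rho_n^\delta$ for all $n$. By wideness
$K=\bigcup_{m\in\omega}K_m$, so we may fix $m$ with $\mu(K_m)>0$. If a Borel set $U$ meets $K_m$ and
$\diam U<\rho_{n-1}$, then all runs with outcome in $U$ share their first $n$ rounds, so
$\mu(U)\leq m\rho_n^\delta$. Taking the largest such $n$, or letting $n\to\infty$ if $\diam U=0$, we get
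$\mu(U\cap K_m)\leq m(\diam U)^\delta$ for every Borel $U$ of diameter less than $\rho_0$. Hence $\mu$ conditioned on
$K_m$ is the required measure.
\end{proof}

\begin{theorem}\label{thm:two}
If $\II$ has a winning strategy $\tau$ in $G^\delta(A)$, then $\HD(A)\leq\delta$.
\end{theorem}

\begin{proof}
Let $s>\delta$, and take $t>1$ with $t^2\delta<s$. By \eqref{eq:slow} with $\eta<t-1$, we have
$\rho_{n+1}\geq\rho_n^t$ for large $n$. Let $\Lambda_n=h_n\Z^d$, where $h_n$ is a rational between
$\rho_n/(4\sqrt d)$ and $\rho_n/(2\sqrt d)$, and fix an integer $L>12\sqrt d$. Every point of $\R^d$ is within
$\rho_n/4$ of $\Lambda_n$, and each of the $L^d$ cosets of $L\Lambda_n$ in $\Lambda_n$ is $3\rho_n$-separated.
It suffices to show that $\cH^s(A\cap B(z,\rho_0/4))=0$ for each $z\in\Lambda_0$.

Consider the following plays against $\tau$. Player $\I$ opens with $\{z\}$. In round $n\geq1$, $\I$ picks
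one of the cosets, lets $F$ be its intersection with $B(x_{n-1},\rho_{n-1}/2)$, and offers one of the sets which
Lemma~\ref{lem:delete} produces from $F$ and $\tau$. The position after round $n$ is determined by the $n$
cosets and by the sizes $k_1,\dots,k_n$ of the offers. The number of these positions with
$k_1\cdots k_n\leq\rho_n^{-t\delta}$ is therefore at most
\[
L^{dn}\sum_{k_1,\dots,k_n\geq1}\Big(\frac{\rho_n^{-t\delta}}{k_1\cdots k_n}\Big)^{t}
=M^n\rho_n^{-t^2\delta},\qquad\text{where } M=L^d\sum_{k\geq1}k^{-t}.
\]
Let $\mathcal B_n$ be the family of balls $B(x_n,\rho_n)$ coming from the positions just counted.

Given $x\in A\cap B(z,\rho_0/4)$, take $x_n\in\Lambda_n$ within $\rho_n/4$ of $x$, with $x_0=z$. Then
$|x_n-x_{n-1}|<\rho_{n-1}/2$, so in one of our plays $\tau$ answers $x_0,x_1,\dots$. Since $\tau$ wins, this
run is not $\delta$-wide. Thus for infinitely many $n$ we have
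$k_1\cdots k_n\leq\rho_{n+1}^{-\delta}\leq\rho_n^{-t\delta}$, and hence $x\in\bigcup\mathcal B_n$. The sum of the
$s$th powers of the radii of all the balls is at most $\sum_nM^n\rho_n^{s-t^2\delta}$, which converges by
the ratio test because $\beta_n\to0$. So the points covered infinitely often form an $\cH^s$-null set.
\end{proof}

\section{The Unfolded Game}\label{sec:unfold}

\begin{definition}[\cite{CFJ}]
Let $R\subseteq\R^d\times\ww$. The \emph{unfolded game} $U^\delta(R)$ is played like $G^\delta(\dom(R))$, except
that together with each offer $\I$ either passes or announces the next digit of a sequence $y\in\ww$. Player $\I$
wins if the run is $\delta$-wide, infinitely many digits are announced, and the outcome $x$ satisfies
$(x,y)\in R$.
\end{definition}

\begin{theorem}[Crone--Fishman--Jackson]\label{thm:unfold}
Let $s>\delta$. If $\II$ has a winning strategy in $U^\delta(R)$, then $\II$ has one in $G^s(\dom(R))$.
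\end{theorem}

\begin{proof}
Let $\tau$ be winning for $\II$ in $U^\delta(R)$. Read a binary sequence as instructions for $\I$, one bit per
round: at a $0$ pass, and at a $1$ announce the number of $0$'s immediately preceding it. Thus
$0^{y_0}1\,0^{y_1}1\cdots$ tells $\I$ to announce $y$.

Given a position $p=(F_0,x_0,\dots,F_{n-1},x_{n-1})$ of the ordinary game and $b\in\{0,1\}^n$, we simulate
$n$ rounds against $\tau$, with announcements as instructed by $b$. In round $i$, the earlier rounds and the
current instruction being fixed, $\tau$ is a choice function on the nonempty subsets of $F_i$. We offer the set
$E_i(p,b)=F_i^{x_i}$ of Lemma~\ref{lem:delete}, and $\tau$ answers $x_i$. The answers agree with those in $p$, so all
these offers are legal. Note that $E_i(p,b)$ depends only on the first $i+1$ rounds of $p$ and the first $i+1$ bits of $b$. Put
\begin{equation}\label{eq:weight}
W(p)=\sum_{b\in\{0,1\}^n}\ \prod_{i<n}|E_i(p,b)|^{-1/2}.
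\end{equation}
The strategy for $\II$ is this: \emph{when offered $F$ at $p$, answer with the $x\in F$ which minimizes
$W(p\conc(F,x))$}, breaking ties lexicographically.

Each $b$ has two extensions by one bit. For each of them, the size of the new simulated offer runs through
$1,\dots,|F|$ as $x$ runs through $F$. Hence
\[
\min_{x\in F}W(p\conc(F,x))\leq\frac1{|F|}\sum_{x\in F}W(p\conc(F,x))
=\frac{2W(p)}{|F|}\sum_{k=1}^{|F|}\frac1{\sqrt k}\leq\frac{4W(p)}{\sqrt{|F|}}.
\]
Since $W(\emptyset)=1$, every $n$-round position $p$ following the strategy has
$W(p)\leq4^n\prod_{i<n}|F_i|^{-1/2}$. Each term of \eqref{eq:weight} obeys the same bound, that is,
\begin{equation}\label{eq:loss}
\prod_{i<n}|E_i(p,b)|\geq16^{-n}\prod_{i<n}|F_i|\qquad\text{for every }b\in\{0,1\}^n.
\end{equation}

Suppose that a run following the strategy is $s$-wide and has outcome $x\in\dom(R)$. Take $y$ with
$(x,y)\in R$. The simulations along $0^{y_0}1\,0^{y_1}1\cdots$ extend one another, and so form a run following
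$\tau$, with offers $E_i$, outcome $x$ and witness $y$. By \eqref{eq:loss},
\[
\prod_{i<n}|E_i|\,\beta_i^\delta\ \geq\ \prod_{i<n}|F_i|\,\beta_i^s\ \cdot\ \prod_{i<n}\frac{\beta_i^{\delta-s}}{16}.
\]
Both products on the right are bounded away from $0$, the first by $s$-wideness and the second because
$\beta_i^{\delta-s}\to\infty$. So the simulated run is $\delta$-wide and is won by $\I$, contrary to the choice
of $\tau$.
\end{proof}

The same strategy wins for all $s>\delta$, and the proof uses neither \eqref{eq:slow} nor the monotonicity of
the $\beta_n$. The hypotheses $s>\delta$ and $\beta_n\to0$ enter only in the last step. The following example
shows that neither can be dropped.

\begin{example}\label{ex:sharp}
Let $d=1$, $\rho_0=1$ and $\beta_n=m_n^{-4}$, where either $m_n=2n+4$ for all $n$ or $m_n=2$ for all $n$.
The first choice satisfies our standing assumptions, and the second gives a constant ratio. Let
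\[
C=\Big\{\sum_n4e_n\rho_n : e_n\in\{0,\dots,m_n-1\}\Big\}.
\]
Fixing $e_0,\dots,e_n$ defines a \emph{piece of level $n$}. Since $4(m_{n+1}-1)\rho_{n+1}\leq\rho_n/4$, the
pieces of level $n$ have diameter less than $\rho_n/2$ and are more than $3\rho_n$ apart. Player $\I$ wins
$G^{1/4}(C)$ by offering $\{x_{n-1}+4e\rho_n:0\leq e<m_n\}$, where $x_{-1}=0$.

Let $(x,y)\in R$ if $x\in C$ and, for infinitely many $n$, at least half of the digits $e_0,\dots,e_{n-1}$ of $x$
have the parity of $y_0$. Then $\dom(R)=C$. In $U^\delta(R)$, if some point of $F_n$ is farther than
$\rho_n$ from $C$, then $\II$ takes it and wins. Otherwise each point of $F_n$ is within $\rho_n$ of exactly one
piece of level $n$. These pieces are distinct by separation, and for $n\geq1$ they lie in the piece attached to
$x_{n-1}$ because the balls are nested. So $F_n$ amounts to a set of possible values for $e_n$.

Once $y_0$ is announced, let $\II$ take a value of the opposite parity whenever one is offered. From then on,
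$e_i\equiv y_0\pmod 2$ implies $|F_i|\leq m_i/2$. If the run produces $(x,y)\in R$, then for some constant $c$ and
infinitely many $n$,
\[
\prod_{i<n}|F_i|\,\beta_i^\delta\leq c\,2^{-n/2}\prod_{i<n}m_i^{1-4\delta}.
\]
With $m_n=2n+4$, player $\II$ therefore wins $U^{1/4}(R)$, so Theorem~\ref{thm:unfold} fails for $s=\delta=1/4$.
With $m_n=2$, player $\II$ wins $U^\delta(R)$ for every $\delta>1/8$, so for the constant ratio $1/16$ the theorem
fails whenever $1/8<\delta<s=1/4$.
\end{example}

\section{Applications of Unfolding}\label{sec:app}

We now recover the applications in \cite{CFJ}. All moves in our games come from fixed countable sets, so the
games are determined under $\ad$. The first deduction is that of \cite[Theorem~5]{CFJ}.

\begin{theorem}\label{thm:unif}
Let $R\subseteq\R^d\times\ww$ and $0<\delta<\HD(\dom(R))$, and suppose that $U^\delta(R)$ is determined.
Then there are a compact $K\subseteq\dom(R)$ with $\HD(K)\geq\delta$ and a continuous $f\colon K\to\ww$ whose
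graph is contained in $R$.
\end{theorem}

\begin{proof}
If $\II$ won $U^\delta(R)$, then Theorems~\ref{thm:unfold} and~\ref{thm:two} would give $\HD(\dom(R))\leq s$ for
every $s\in(\delta,d]$, which is false. So $\I$ has a winning strategy. With the announcements omitted it wins
$G^\delta(\dom(R))$; let $K$ be as in Theorem~\ref{thm:one}. For $x\in K$ let $f(x)$ be the witness announced
in the unique run with outcome $x$. The run depends continuously on $x$, and the witness depends continuously on
the run.
\end{proof}

If $R$ is closed, the payoff set of $U^\delta(R)$ is a Boolean combination of $\bS^0_2$ sets, and such games are
determined \cite{Davis}. Hence every $\bS^1_1$ set $A$ has compact subsets of dimension arbitrarily close to
$\HD(A)$. The conclusion of Theorem~\ref{thm:unif} also holds for every $\bS^1_1$ relation: write it as the projection
of a closed subset of $\R^d\times\ww\times\ww$ and treat the last two coordinates as one witness. In the same way,
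both conclusions hold for $\bS^1_2$ sets under $\bP^1_1$-determinacy, and for all sets under $\ad$.

The result on wellordered unions is proved in \cite[Theorem~6]{CFJ} from unfolding and a boundedness theorem of
Steel. The measure of Theorem~\ref{thm:one} allows one to use the classical Fubini argument instead. We need the
standard fact that under $\ad$ every subset of a Euclidean space is measurable for every Borel probability measure
(see \cite{MS}, and \cite[Section~2]{CFJSS} for general measures).

\begin{theorem}[$\ad$]
Let $\theta$ be an ordinal, and let $A_\alpha\subseteq\R^d$ satisfy $\HD(A_\alpha)\leq\delta$ for all
$\alpha<\theta$, where $\delta\geq0$. Then $A=\bigcup_{\alpha<\theta}A_\alpha$ satisfies $\HD(A)\leq\delta$.
\end{theorem}

\begin{proof}
Suppose $\delta<s<\HD(A)$. By Theorem~\ref{thm:two} and determinacy, $\I$ wins $G^s(A)$. Theorem~\ref{thm:one}
then gives a Borel probability measure $\nu$ with $\nu(A)=1$ and $\nu(A_\alpha)=0$ for all $\alpha$. Let
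$\lambda\leq\theta$ be least such that $D=\bigcup_{\alpha<\lambda}A_\alpha$ is not $\nu$-null. For $x\in D$ let
$r(x)$ be the least $\alpha$ with $x\in A_\alpha$. By minimality of $\lambda$, the set
$\{x\in D:r(x)\leq r(x')\}$ is null for each $x'\in D$. By Fubini's theorem,
$\{(x,x')\in D^2:r(x)\leq r(x')\}$ is $\nu\times\nu$-null. But this set and its reflection cover $D^2$, a
contradiction.
\end{proof}

We end with a quantitative question. Inequality \eqref{eq:loss} says that unfolding costs at most a factor $16$
per round, whatever the ratios $\beta_n$ are. By the case $m_n=2$ of Example~\ref{ex:sharp}, no construction can
achieve a factor below $16^{1/4-1/8}=\sqrt2$. What is the best constant?

\end{document}
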